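# Exact sliding vortex solids with frozen undulations in anisotropic Josephson-junction arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the vortex stripes of a strongly anisotropic, irrationally frustrated Josephson-junction array can slide and still keep a frozen undulation. The band of states proposed by Yoshino, Nogawa and Kim, with an arbitrary phase shift between neighboring columns, violates force balance at second order in the inverse anisotropy. A true band exists, and it is made of stacking faults. For Diophantine flux and large anisotropy, every sequence of up steps, down steps and flat segments of the stripes is realized by an exact, linearly stable state of the infinite array. These states slide along the strong coupling and are jammed along the weak one. They have positive entropy per column, and their energies fill an interval that starts at the straight stripes.

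---

Randomness in a solid is usually held in place by pinning. It is less clear whether a solid that slides without friction can remember a random shape. A Josephson-junction array (JJA) at irrational flux $f$ per plaquette [1] is a natural place to ask, since it is frustrated but has no disorder. With couplings $1$ along $x$ and $\lambda>1$ along $y$, simulations show vortices that slide along $y$ and are jammed along $x$ [2]. The sliding resembles that of the Frenkel-Kontorova (FK) chain, where it is signaled by an analytic hull function [3].

Yoshino, Nogawa and Kim (YNK) [4] expanded the hull functions of the JJA in $1/\lambda$. From a first-order solution they inferred a gapless band of sliding metastable states, labeled by an arbitrary phase shift $\delta(x)$ between columns. They did not address convergence, and they identified metastability with force balance. Their later numerical study [5] found a one-parameter band of uniformly tilted stripes. For layered superconductors, where $y$ is continuous and there are no small divisors, interlayer phase selection was analyzed by Alama, Berlinsky and Bronsard [6]; see also [7]. KAM theorems are available for FK models [8,9] and for lattices with uniformly hyperbolic transverse directions [10]. They do not cover the present problem, which has infinitely many hull functions coupled through a gapless shear mode.

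In this Letter we show that the band of [4] does not exist as constructed, and we build one that does. The proofs are analytic and hold at finite $\lambda$ in the infinite array. We borrow three ideas: factoring the Hessian with its sliding mode [8], regularizing the linear problem as Moser did for minimal foliations [8], and exponential weights [11]. The new ingredients are a fault that locks the stripes in several ways, and an exact elastic form of the Hessian.

**Model.** On $\mathbb Z^2$ take
$$H=-\sum_{x,y}\big[\cos\Phi(x,y)+\lambda\cos\Psi(x,y)\big],$$
with $\Phi=\theta(x+1,y)-\theta(x,y)+2\pi fy$ and $\Psi=\theta(x,y+1)-\theta(x,y)$. By symmetry let $0<f<1/2$. Put $\varepsilon=1/\lambda$ and $\omega=\pi f$. *Ladder* $x$ is the strip between columns $x$ and $x+1$.

For a $2\pi$-periodic function $g(\xi)$ write
$$g^+=g(\xi+\omega),\qquad Dg=g^+-g,\qquad D^*g=g(\xi-\omega)-g .$$
Its mean is $\langle g\rangle$, its derivative is $g'$, and $\Pi g=g-\langle g\rangle$. For sequences write $\nabla g_x=g_{x+1}-g_x$, $\nabla^*g_x=g_{x-1}-g_x$ and $\langle\!\langle g\rangle\!\rangle=\sum_x\langle g_x\rangle$.

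A *hull state* is given by $\Psi(x,y)=\psi_x(\xi+\omega y)$ and $\Phi(x,y)=\varphi_x(\xi+\omega y)$, where
$$\psi_x=c_x+Du_x,\qquad \varphi_x=k_x\xi+\alpha_x+\nabla u_x,\qquad \nabla c_x=(k_x-2)\omega . \tag{1}$$
Here $u_x$ is periodic and $k_x\in\{1,2,3\}$. The last relation puts flux $f$ through each plaquette. Ladder $x$ has vortex density $k_xf/2$, and its vortices sit where $\varphi_x$ passes $\pi$ modulo $2\pi$. The states of YNK have $k_x\equiv2$.

With the currents $J_x=\sin\psi_x$ and $j_x=\varepsilon\sin\varphi_x$, equilibrium means
$$F_x\equiv D^*J_x+\nabla^*j_x=0. \tag{2}$$
We call $\sigma_x=\langle j_xu'_{x+1}\rangle$ the *shear stress*.

The flux is *Diophantine* if $|e^{in\omega}-1|\ge\gamma|n|^{-q}$ for some $\gamma,q>0$ and all $n\neq0$. This holds for almost every $f$, and for the value $(3-\sqrt5)/2$ used in [4]. We use the norms
$$\|g\|_{\rho,\ell}^2=\sum_n|\hat g_n|^2(1+|n|)^{2\ell}e^{2\rho|n|},\qquad \|g\|_\rho=\|g\|_{\rho,1},$$
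with a supremum over $x$ for sequences. They are algebra norms up to a constant, and are invariant under real shifts of $\xi$. Differentiation lowers $\ell$ by $1$, and inverting $D$ or $D^*$ on mean-zero functions lowers it by $q$. Alternatively, either operation costs a power of $1/h$ when $\rho$ is reduced by $h$. All $O(\cdot)$ bounds are uniform in $x$ and in the arrangement of faults.

**Stripes with and without stacking faults.** Group the ladders into cells $6n,\dots,6n+5$, and give each cell a label $\nu_n\in\{-1,0,1\}$.

- A *regular* cell, $\nu_n=0$, has $k=(2,2,2,2,2,2)$.
- A *fault*, $\nu_n=\pm1$, has $k=(2,1,3,3,1,2)$.

Both have mean vortex density $f$. Fix a bias $c$ with $|c|<\pi/2-\omega$. Then $c_x=c$, except that a fault has $c_{6n+2}=c-\omega$ and $c_{6n+4}=c+\omega$.

***Theorem 1 (no undulation without faults).***

*(a) For any $\lambda$, a hull equilibrium with uniformly bounded $u_x'$ has $\langle j_x\rangle=0$, and $\sigma_x$ is independent of $x$.*

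*(b) Suppose also that $k_x\equiv2$, $\langle u_x\rangle=0$ and $|u_x'|\le B\varepsilon$. Then the shifts $\delta_x=\alpha_{x+1}-\alpha_x$ obey $\sin\delta_x-\sin\delta_{x'}=O(\varepsilon)$ for all $x,x'$.*

*(c) Suppose further that $f$ is Diophantine, $\|u\|_1\le B\varepsilon$, and $|\delta_x-\pi|\le\vartheta_*<\pi/2$. Then for $\lambda\ge\lambda_0(f,c,B,\vartheta_*)$ the shift $\delta_x$ is exactly independent of $x$.*

Up to conventions, $\delta_x$ is the $2\pi f\delta(x)$ of [4], and $\delta_x\equiv\pi$ gives the straight stripes.

***Theorem 2 (exact band).*** *Let $f$ be Diophantine and $\lambda\ge\lambda_0(f,c)$. For every $\nu\in\{-1,0,1\}^{\mathbb Z}$ there is an analytic hull equilibrium with the following properties.*

*(i) Undulation: $\alpha_{6n+6}-\alpha_{6n}=\nu_n\pi/3+O(1/\lambda)$ modulo $2\pi$.*

*(ii) Metastability: for every $\xi$, the second variation of $H$ is positive on every nonzero square-summable perturbation. In particular the state is a strict local minimum with respect to any finite set of phases.*

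*(iii) Sliding and jamming: the state slides along $y$ at no cost in energy, and column $x$ carries the mean supercurrent $\lambda\sin c_x+O(1/\lambda)$.*

*(iv) Gapless band: let the $\nu_n$ be independent, taking each of the values $\pm1$ with probability $\beta/2$. Almost surely the energy per site equals a continuous function of $\beta\in[0,1]$,*
$$E(\beta)=-\lambda\cos c\,\Big[1-\frac\beta3(1-\cos\pi f)\Big]+O(1/\lambda),$$
*and $E(0)$ is the energy of the straight stripes.*

Thus each fault moves the stripes up or down by about one sixth of the vortex spacing, and the order of the steps is arbitrary.

**Conservation of the shear stress.** Give each column its own frame by setting $\alpha_x=k_x\tau_x$, $s_x=\nabla\tau_x$ and $u_x(\xi)=U_x(\xi+\tau_x)$. The mean energy per row, divided by $\lambda$, is
$$\mathcal E(U,s)=-\sum_x\Big\langle\cos(c_x+DU_x)+\varepsilon\cos\big(k_x\zeta+U_{x+1}(\zeta+s_x)-U_x(\zeta)\big)\Big\rangle ,$$
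where the average is over $\zeta$. The sum is formal, but its derivatives are local. Its gradient is $(F,\sigma)$, and we denote its Hessian by $\mathcal H$. Since the norms are shift invariant, we pass freely between frames.

Both $j_x\varphi_x'$ and $J_xDu_x'$ are total derivatives, so they have mean zero. Hence every hull state satisfies
$$k_x\langle j_x\rangle=\sigma_{x-1}-\sigma_x-\langle F_xu_x'\rangle,\qquad \langle F_x\rangle=\langle j_{x-1}\rangle-\langle j_x\rangle. \tag{3}$$
If $F=0$, then $\langle j_x\rangle$ is a constant $I$, and $\sigma_{x-1}-\sigma_x=k_xI$. Since $\sigma$ is bounded, $I=0$. This proves Theorem 1(a). For any state with $u'=O(\varepsilon)$, Eq. (3) also gives
$$\|F\|_\rho\le C\big(\|\Pi F\|_\rho+|\sigma|_\infty\big). \tag{4}$$

Put $a_x=\cos c_x$, $\Lambda_k=4\sin^2(k\omega/2)$, $\varphi^0_x=k_x\xi+\alpha_x$ and $S_x=\sin\varphi_x^0/\Lambda_{k_x}$. To first order, Eq. (2) is solved for any $\alpha$ by
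$$u^{(1)}_x=\varepsilon\,(S_x-S_{x-1})/a_x .$$
For $k_x\equiv2$ this is the solution of YNK.

Under the hypotheses of Theorem 1(b), Eq. (2) reads $a_xD^*D(u_x-u_x^{(1)})=O(\varepsilon^2)$. So the harmonics $\pm2$ of $u_x$ agree with those of $u_x^{(1)}$ up to $O(\varepsilon^2)$. Only these harmonics enter $\sigma_x=\varepsilon\langle\sin\varphi^0_x\,u'_{x+1}\rangle+O(\varepsilon^3)$. Therefore
$$\sigma_x=-\frac{\varepsilon^2\sin\delta_x}{\Lambda_2\cos c}+O(\varepsilon^3),$$
and (b) follows from (a). The construction of [4] thus fails in the zero Fourier mode at second order: a generic $\delta(x)$ leaves an unbalanced mean current between columns.

**Locking energy of a fault.** Inserting $u^{(1)}$ into $\mathcal E$ gives, through third order and up to a constant,
$$\mathcal W(s)=\Big\langle\!\!\Big\langle\frac\varepsilon2\sin\varphi^0\,\nabla u^{(1)}+\frac\varepsilon2\cos\varphi^0\,(\nabla u^{(1)})^2-\frac{\sin c_x}6(Du^{(1)})^3\Big\rangle\!\!\Big\rangle .$$
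The first term depends on $\alpha$ only through neighboring ladders with equal $k$. Each such pair contributes $\varepsilon^2\cos(\alpha_{x+1}-\alpha_x)/(2\Lambda_k\cos c)$.

The cubic terms survive the average only through the resonances $1+1=2$ and $1+2=3$. For a fault in cell $0$, the resonant products on its left side are
$$\cos\varphi_0^0\,S_1^2,\qquad (DS_1)^2DS_0,\qquad \cos\varphi_1^0\,S_1S_0,\qquad \cos\varphi_1^0\,S_0S_2 .$$
Those on the right are their mirror images. Distinct faults do not interact at this order, because two ladders with $k=2$ separate them. Using $DS_x(\xi-\omega/2)=\cos\varphi^0_x/[2\sin(k_x\omega/2)]$, we find the contribution
$$\varepsilon^3\big[-\Gamma_-\cos(\alpha_0-2\alpha_1)+\Gamma'_-\cos(\alpha_2-\alpha_1-\alpha_0)-\Gamma_+\cos(\alpha_5-2\alpha_4)+\Gamma'_+\cos(\alpha_3-\alpha_4-\alpha_5)\big],$$
$$\Gamma_\pm=\frac{b^2}{8\Lambda_1^2}\Big(1\pm\tan c\,\tan\frac\omega2\Big)+\frac{b(b+b_\pm)}{4\Lambda_1\Lambda_2},\qquad \Gamma_\pm'=\frac{b\,b_\pm}{4\Lambda_2\Lambda_3}.$$
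Here $b=1/\cos c$ and $b_\pm=1/\cos(c\pm\omega)$. All four coefficients are positive, since $|c|+\omega<\pi/2$.

The five variables $s_0,\dots,s_4$ of the fault therefore enter through five independent angles,
$$2s_0,\quad 2s_0+3s_1,\quad 3s_2,\quad 3s_3+2s_4,\quad 2s_4,$$
which lock at $0,\pi,\pi,\pi,0$ modulo $2\pi$. Between two ladders with $k=2$, the angle $2s_x$ locks at $\pi$. The factors of $3$ produce several inequivalent minima. We select $s^*_x=\pi/2$ between ladders with $k=2$, and
$$(s^*_0,\dots,s^*_4)=\nu_0\,(0,-\pi/3,\pi/3,-\pi/3,0)$$
in the fault, and likewise in every other cell. Across a fault, $\alpha_6-\alpha_0=\pi-2\nu_0\pi/3\equiv\nu_0\pi/3$. Across a regular cell it is $6\pi\equiv0$.

Let $\vartheta=L(s-s^*)$ be the deviations of the locking angles. The matrix $L$ is block diagonal with bounded inverse, and
$$\mathcal W=\text{const}+\sum_xK_x(1-\cos\vartheta_x),\qquad C^{-1}\varepsilon^3\le K_x\le C\varepsilon^2. \tag{5}$$

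From now on $f$ is Diophantine. For mean-zero $U$, the equation $\Pi F=0$ is the fixed-point equation of
$$\mathcal T(U)=-(aD^*D)^{-1}\,\Pi\,[F(U,s)-aD^*DU].$$
For $U=O(\varepsilon)$, the bracket has size and Lipschitz constant $O(\varepsilon)$. The inverse costs a slice of the strip of analyticity. Hence, for fixed $M\ge2$, the iterate $U^{(M)}(s)=\mathcal T^M(0)$ satisfies
$$U^{(M)}=U^{(1)}+O(\varepsilon^2),\qquad \Pi F(U^{(M)},s)=O(\varepsilon^{M+1}).$$
These bounds hold in any fixed norm, and also for $s$-derivatives. Each $U_x^{(M)}$ depends on finitely many $s_{x'}$. By the same Lipschitz bound, any equilibrium with $\langle U\rangle=0$ and $\|U\|_1\le B\varepsilon$ obeys
$$\|U-U^{(M)}(s)\|_{3/4,\ell}=O(\varepsilon^{M+1})\quad\text{for each fixed }\ell. \tag{6}$$

Since $F(U^{(1)}(s),s)=O(\varepsilon^2)$ identically in $s$, Taylor expansion in any $V=O(\varepsilon^2)$ gives
$$\mathcal E(U^{(1)}(s)+V,s)=\text{const}+\mathcal W(s)+O(\varepsilon^4). \tag{7}$$
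The remainder is a sum of local terms whose $s$-derivatives obey the same bound. Take $V=U^{(M)}-U^{(1)}$ and differentiate:
$$\sigma(U^{(M)}(s),s)=L^{T}(K\sin\vartheta)+O(\varepsilon^4). \tag{8}$$
This remainder has Lipschitz constant $O(\varepsilon^4)$ in $\ell^\infty$. As $K_x\ge\varepsilon^3/C$, the contraction principle yields $\vartheta=O(\varepsilon)$ with $\sigma=0$. By (4), this state has $F=O(\varepsilon^{M+1})$. It is the starting point for the exact construction.

**Elastic form of the Hessian.** The horizontal bonds contribute terms of size $\varepsilon$ and of both signs to $\mathcal H$, while the locking stiffness can be as small as $\varepsilon^3$. The cancellations must therefore be exhibited exactly.

Let $p_x$ be the mean-zero solution of $D^*p_x=-j_x'$, and set $R=J'-\nabla^*p$. Then $\langle R\rangle=0$ and $D^*R=F'$.

***Lemma 1.*** *For finitely supported sequences of functions $Z_x(\xi)$ and numbers $r_x$, put*
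$$t=k^{-1}\nabla Z,\qquad v=Z+u't,\qquad \tilde X=DZ,\qquad \tilde Y=\nabla t+r .$$
*The second variation of $\mathcal E$ in the direction $(\delta U,\delta s)=(v,r)$ is*
$$\mathcal H(v,r)=\mathcal Q+\langle\!\langle F'u't^2+2Rt\tilde X\rangle\!\rangle, \tag{9}$$
$$\mathcal Q=\big\langle\!\big\langle\cos\psi\,(\tilde X+u'^+Dt)^2-(J'u'^++kp)(Dt)^2+2p_x\tilde Y_x\tilde X_{x+1}-\varepsilon\cos\varphi_x\,u'_{x+1}(k_x-u'_x)\tilde Y_x^2\big\rangle\!\big\rangle .$$
*Since $Dt=k^{-1}\nabla\tilde X$, the form $\mathcal Q$ depends only on $\tilde X$ and $\tilde Y$.*

*Proof.* Sequences with $\sum r_x=0$ are dense in $\ell^2$. We may therefore take $r=\nabla\bar t$, with $\bar t$ finitely supported and independent of $\xi$. The path $(U+zv,s+zr)$ is then $u_x\to(u_x+zv_x)(\xi+z\bar t_x)$ and $\alpha_x\to\alpha_x+zk_x\bar t_x$.

With $T=t+\bar t$, the first variations are
$$\delta\psi=(Du')T+\tilde X+u'^+DT,\qquad \delta\varphi_x=\varphi_x'T_x+u'_{x+1}\tilde Y_x .$$
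The second variation is
$$\mathcal H=\langle\!\langle\cos\psi\,(\delta\psi)^2+\varepsilon\cos\varphi\,(\delta\varphi)^2+F(2v'\bar t+u''\bar t^2)\rangle\!\rangle .$$
Now $J'=\cos\psi\,Du'$ and $j'=\varepsilon\cos\varphi\,\varphi'$. So the terms of the two squares that contain an undifferenced $T$ are
$$\big\langle\!\big\langle J'[(Du')T^2+2Tu'^+DT]+j'[(\nabla u')T^2+2Tu'_{x+1}\tilde Y]+2J'T\tilde X+kj'T^2\big\rangle\!\big\rangle .$$

The two brackets equal $D(u'T^2)-u'^+(DT)^2$ and $\nabla(u'T^2)-u'_{x+1}\tilde Y^2$. After summation by parts, their total differences give $\langle\!\langle F'u'T^2\rangle\!\rangle$. For the last two terms we use $kDT=\nabla\tilde X$:
$$\langle\!\langle kj'T^2\rangle\!\rangle=-\langle\!\langle 2pT\nabla\tilde X+kp(DT)^2\rangle\!\rangle,$$
$$\langle\!\langle2J'T\tilde X\rangle\!\rangle=\langle\!\langle2pT\nabla\tilde X+2p_x\tilde Y_x\tilde X_{x+1}+2RT\tilde X\rangle\!\rangle .$$
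Adding everything gives $\mathcal Q+\langle\!\langle F'u'T^2+2RT\tilde X+F(2v'\bar t+u''\bar t^2)\rangle\!\rangle$.

The coefficient of $\bar t^2$ is $\langle F'u'+Fu''\rangle=0$. That of $2\bar t$ is $\langle F'u't+F'Z-F'v\rangle=0$. ∎

Call a state *admissible* at $\rho\in[1/4,2]$ if
$$\|U-U^{(1)}(s)\|_{\rho,2q+3}\le B_1\varepsilon^2,\qquad \|F\|_\rho\le\varepsilon^4,\qquad |\vartheta_x|\le\vartheta_*<\pi/2 .$$
Here $B_1$ and $\vartheta_*$ are fixed, and $\varepsilon$ is taken small in terms of them. By (5), the matrix $\mathcal K=\partial_s^2\mathcal W$ is then banded in $x$, has entries $O(\varepsilon^2)$, and satisfies $\mathcal K\ge\kappa\varepsilon^3$ for some $\kappa>0$.

The cross term $p\tilde Y\tilde X$ is still of order $\varepsilon$, and one more substitution removes it. Let $\Delta=\nabla k^{-1}\nabla$ and
$$\chi_{x+1}=\frac{\partial U^{(1)}_{x+1}}{\partial s_x}=\frac{\varepsilon k_x\cos\varphi_x^0}{a_{x+1}\Lambda_{k_x}} .$$
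Given $(W,r)$, define
$$X=DW,\qquad Y=\Delta W+r,\qquad Z_x=W_x+\chi_xY_{x-1},$$
and then define $v$ as in Lemma 1. The map $\mathcal D(W,r)=(v,r)$ is banded and equals $1+O(\varepsilon)$, so it is invertible.

***Lemma 2.*** *At an admissible state,*
$$\mathcal Q=\langle\!\langle X\cdot A_{11}X+2X\cdot A_{12}Y+Y\cdot A_{22}Y\rangle\!\rangle,$$
*where the $A_{ij}$ are banded matrices of functions that satisfy, in $\|\cdot\|_\rho$,*
$$A_{11}=a+O(\varepsilon),\qquad A_{12}=O(\varepsilon^2),\qquad A_{22}=\mathcal K+O(\varepsilon^4). \tag{10}$$

*Proof.* We have $DY=\Delta X$. Hence
$$\tilde X_x=X_x+(D\chi_x)Y_{x-1}+\chi_x^+(\Delta X)_{x-1},\qquad \tilde Y=Y+O(\varepsilon)Y .$$
Since $D^*D\cos\varphi^0_x=\Lambda_{k_x}\cos\varphi^0_x$, we also have $a_xD\chi_x+p_{x-1}=O(\varepsilon^2)$. Substitution in $\mathcal Q$ gives the first two estimates of (10), together with $A_{22}=O(\varepsilon^2)$.

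Write $\Pi A_{22}=D^*\Xi$. Then $\Xi=O(\varepsilon^2)$, because $p$ and $\Xi$ together use only $2q+1$ of the $2q+2$ spare derivatives. Summation by parts turns $Y\cdot(D^*\Xi)Y$ into $2\Delta X\cdot\Xi Y+\Delta X\cdot\Xi\Delta X$. These terms can be absorbed into $A_{12}$ and $A_{11}$. So we may replace $A_{22}$ by its mean.

To compute the mean, take $W=0$. Then $X=0$, $Y=r$, and $v=\partial_sU^{(1)}r+O(\varepsilon^2)r$. Each of the following changes the result by only $O(\varepsilon^4)\sum r_x^2$:

- dropping the last term of (9), since $t$ and $\tilde X$ are $O(\varepsilon)r$;
- dropping the part $O(\varepsilon^2)r$ of $v$, since $F$ varies by $O(\varepsilon^2)r$ in the direction $(\partial_sU^{(1)}r,r)$;
- adding $\langle\!\langle F\,\partial_s^2U^{(1)}[r,r]\rangle\!\rangle$.

What remains is the second derivative of $s\mapsto\mathcal E(U^{(1)}(s)+V,s)$ at fixed $V=U-U^{(1)}$. By (7) it equals $r\cdot\mathcal Kr+O(\varepsilon^4)\sum r_x^2$. ∎

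**Analytic construction of the exact states.** The operator associated with $\mathcal Q$ is
$$\mathcal A(W,r)=(D^*P_1+\Delta^TP_2,\ \langle P_2\rangle),$$
where $P_1=A_{11}X+A_{12}Y$ and $P_2=A_{12}^TX+A_{22}Y$. It has no spectral gap, and our data do not decay in $x$. A small mass term deals with both difficulties.

***Lemma 3.*** *Let the state be admissible, $0<\mu\le\varepsilon^2$ and $\langle G_x\rangle=0$. If the right side of (12) is finite, the system*
$$\Pi(D^*P_1+\Delta^TP_2)+\mu^2W=G,\qquad \langle P_2\rangle=\hat\sigma \tag{11}$$
*has a unique bounded solution with $\langle W_x\rangle=0$, and*
$$\|DW\|_\rho+|r|_\infty\le C\varepsilon^{-3}\mu^{-1/2}\big(\|(D^*)^{-1}G\|_\rho+|\hat\sigma|_\infty\big). \tag{12}$$

*Proof.* Let $\eta_x=e^{-\mu|x-x_0|}$. In this proof, $|\cdot|$ denotes the $\ell^2$ norm in $x$ of $\|\cdot\|_\rho$. Pair (11) with $(\eta^2W,\eta^2r)$ in the corresponding inner product. The operators $D$, $\Pi$, $\Delta$ and $\mathcal K$ commute with the Fourier weights. Put
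$$\mathcal N^2=|\eta X|^2+\varepsilon^3|\eta Y|^2+\mu^2|\eta W|^2 .$$

The terms $a$, $\mathcal K$ and $\mu^2$ contribute at least $\mathcal N^2/C$. The remainders in (10), and the commutators of $\eta$ with $\mathcal K$ and $\Delta$, contribute at most a constant times
$$\varepsilon|\eta X|^2+\varepsilon^2|\eta X||\eta Y|+(\varepsilon^4+\mu\varepsilon^2)|\eta Y|^2+\mu\varepsilon^2|\eta W|\,(|\eta X|+|\eta Y|).$$
This is $O(\varepsilon^{1/2})\mathcal N^2$, and can be absorbed.

Since $r=\langle Y\rangle$, the right side of the pairing is at most $\mathcal N(|\eta(D^*)^{-1}G|+\varepsilon^{-3/2}|\eta\hat\sigma|)$. Use $\sum\eta_x^2\le C/\mu$ and keep only the terms at $x_0$. This gives (12) for any bounded solution, and hence uniqueness.

For finitely supported data, the same estimate with $\eta=1$ gives a solution by the Lax-Milgram lemma. For general data, truncate in $x$ and take a weak limit, using the uniform bound on $\mathcal N$. ∎

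We now run Newton's method. Write $\lesssim$ for an inequality with a factor $C(\varepsilon h)^{-m}$, where $m$ depends only on $q$. Suppose the state is admissible at $\rho$, and that $\|F\|_\rho+|\sigma|_\infty\le e\le\varepsilon^4$.

Set $\mu^2=e$. Solve (11) on the strip $\rho-h$, with right side $-\mathcal D^T(F,\sigma)$ and with $\Pi$ applied to its first component. The solution is real, by uniqueness. Lemma 3 shows that $(v,r)=\mathcal D(W,r)$ satisfies
$$\|W\|_{\rho-2h}+\|v\|_{\rho-2h}+|r|_\infty\lesssim e^{3/4}.$$

Move to $(U+v,s+r)$, and apply $\mathcal D^T$ to the new gradient. Apart from the mean of its first component, the result consists of three errors on the strip $\rho-3h$:

- the mass term $\mu^2W$, which is $\lesssim e^{7/4}$;
- the last term of (9), which is $\lesssim e^{7/4}$ because $F',R\lesssim e$;
- the Taylor remainder, which is $\lesssim e^{3/2}$.

Since $\mathcal D^T=1+O(\varepsilon)$, inequality (4) controls the missing mean as well. So the new residual is $\lesssim e^{3/2}$.

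Start at $\rho=2$ from the approximate state found after (8), with $M\ge4m+7$, and take $h_n=2^{-n-3}$. For small $\varepsilon$, induction bounds the $n$th residual by $\varepsilon^{M(5/4)^n}$. The corrections sum to $o(\varepsilon^2)$, so every iterate is admissible. The limit has
$$F=0,\qquad \sigma=0,\qquad \|u\|_1=O(\varepsilon),\qquad \vartheta=O(\varepsilon).$$
Finally we absorb the means $\langle u_x\rangle=O(\varepsilon^2)$ into $\alpha$, which changes none of these statements. This proves existence and Theorem 2(i). No constant depends on $\nu$.

***Lemma 4.*** *Fix $\nu$, $c$, $B$ and $\vartheta_*<\pi/2$, and let $\lambda$ be large. Two equilibria with equal stress, $\langle u\rangle=0$, $\|u\|_1\le B\varepsilon$ and $|\vartheta_x|\le\vartheta_*$ have the same $(U,s)$.*

*Proof.* By (6), both states are admissible at $\rho=3/4$. Equations (6) and (8) give
$$K(\sin\vartheta-\sin\tilde\vartheta)=O(\varepsilon^4)|\vartheta-\tilde\vartheta|_\infty+O(\varepsilon^{M+1}).$$
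Hence their difference $(v,r_0)$ is $O(\varepsilon^{M-2})$.

Suppose the difference is at most $d$ on a strip $\rho$. The two gradients are equal, so the Hessian applied to $(v,r_0)$ is $\lesssim d^2$ on the strip $\rho-h$. Write $(v,r_0)=\mathcal D(\tilde W,r_0)$, and put $W=\Pi\tilde W$ and $r=r_0+\Delta\langle\tilde W\rangle$. This leaves $X$ and $Y$ unchanged.

Since $F=0$, the pair $(W,r)$ solves (11) with $\mu^2=d$ and a right side $\lesssim d^2$. By Lemma 3, $\|W\|_{\rho-3h}+|r|_\infty\lesssim d^{7/4}$.

The condition $\langle v\rangle=0$ forces $\langle\tilde W\rangle=O(\varepsilon)(\|\tilde W\|+|r_0|)$. So $(v,r_0)\lesssim d^{7/4}$ as well. Iterating with $h_n=2^{-n-4}$ shows that the difference vanishes. ∎

Theorem 1(c) now follows. By part (a), a fault-free equilibrium has the same stress as its translate by one column. By Lemma 4 the two coincide.

**Band of undulated metastable states.** We first prove stability. When $F=0$ and $r=0$, the identities for $\mathcal Q$ in Lemmas 1 and 2 use only summation by parts. They therefore hold on the physical lattice, with $\langle\!\langle\cdot\rangle\!\rangle$ replaced by $\sum_{x,y}$ and the coefficients evaluated at $\xi+\omega y$.

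The map $W\mapsto v$ is $1+O(\varepsilon)$ on $\ell^2(\mathbb Z^2)$, so every square-summable perturbation $\delta\theta=v$ arises from some $W$. By (10),
$$\delta^2H\ \ge\ \frac1C\sum_{x,y}\Big[\lambda\,\big(W(x,y+1)-W(x,y)\big)^2+\lambda^{-2}\big(\Delta W(x,y)\big)^2\Big].$$
A nonzero $W\in\ell^2$ cannot be constant along $y$, so the right side is positive. This proves (ii).

Varying $\xi$ in (1) gives a continuous family of equilibria. The mean energy per row of each column is an average over the circle, so it does not depend on $\xi$. As $\xi$ changes, all ladders move together along $y$, faults included, and each horizontal phase difference sweeps the whole circle. This is free sliding.

The mean current in column $x$ is $\lambda\langle\sin\psi_x\rangle=\lambda\sin c_x+O(1/\lambda)$. This proves (iii). A current along $y$ pushes vortices along $x$, and each pattern $\nu$ exists for every fixed $|c|<\pi/2-\pi f$. The solid is therefore jammed up to a current per regular column of at least $\lambda\cos\pi f$, asymptotically in $\lambda$. In contrast, Theorem 1(a) allows these states no mean current along $x$.

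It remains to prove (iv). Suppose a sequence of labelings converges to $\nu$ cell by cell. By the uniform analytic bounds, any subsequence of the states has a further subsequence that converges column by column. The limit is a stress-free equilibrium, and Lemma 4 identifies it with the state of $\nu$. So the energy of one cell is a continuous function of $\nu$ in the product topology. By Lemma 4 it is also covariant under shifts of the cells.

By the ergodic theorem, the energy per site is almost surely the expectation of this function divided by six. That expectation is continuous in $\beta$. Averaging $-\lambda\cos c_x$ over a cell gives the stated formula, and all other terms are $O(1/\lambda)$.

For $\nu\equiv0$, the reflection $u_x(\xi)\to-u_x(-\xi)$, $\alpha\to-\alpha$ preserves stress-free equilibria and reverses $\vartheta$. Lemma 4 then gives $\vartheta=0$, which is the straight stripe state. This completes Theorem 2.

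The energies thus fill the interval $[E(0),E(1)]$, whose width is of order $\lambda$. Each level above $E(0)$ is reached at some $\beta>0$. The corresponding ensemble of distinct states has entropy per column
$$\tfrac16\big[-\beta\ln(\beta/2)-(1-\beta)\ln(1-\beta)\big]>0 .$$

The comparison with the FK chain shows why faults are needed. An analytic hull function means that the lattice exerts no pinning force along $y$. An undulation is a displacement along $y$, so the lattice cannot hold it, and the shear stress must be uniform. A fault avoids this constraint by locking the vortex ladders to one another in several stress-free ways, much as layers lock in a randomly stacked close-packed crystal.

The results have limits. The threshold $\lambda_0$ is not explicit, and we have not proved that the straight stripes are the global minimum. The theorems do not address the simulations of [4] at $\lambda=1.5$. There the optimal stripes are tilted [5], so two opposite tilts might coexist at zero stress. Whether this explains the observed undulations remains open.

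To conclude, at large anisotropy the smooth fault-free stripes near the straight state can only tilt uniformly. Stacking faults give an exact, stable and gapless band of randomly undulated vortex solids, in which sliding and jamming coexist.
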